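\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Snp}{\mathbb S^{n+1}_+}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\LF}{\Delta_{\dot F}}
\newcommand{\heat}{(\partial_t-\Delta_{\dot F})}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kl}{\underline k}
\newcommand{\ku}{\overline k}

\begin{document}

\title[Tangent balls and the quermassintegral preserving flow]{The quermassintegral preserving curvature flow in the sphere via tangent balls}
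\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Albert-Nicl\`os, Cabezas-Rivas and Pan on fully nonlinear quermassintegral preserving flows of horo-convex hypersurfaces in the sphere. A two-point maximum principle shows that, at every point, the inscribed and the circumscribed tangent balls have curvatures whose ratio tends to one exponentially. It uses only the sign of the non-local term. The preserved quermassintegral then forces all principal curvatures to converge exponentially to an explicit constant, before any bound on the non-local term or any regularity theory is needed.

The proof also gives more: long-time existence and exponential convergence to the centered sphere hold for every strictly convex initial hypersurface in the open hemisphere.
\end{abstract}

\maketitle

\section{Introduction and main results}

A curvature flow with a global constraint is expected to round off a convex hypersurface without changing its size. For the volume preserving mean curvature flow in Euclidean space this was proved by Huisken \cite{Hu}, who also noticed that the same flow can destroy convexity in the sphere.

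Cabezas-Rivas and Scheuer \cite{CS} restored convexity by multiplying the global term by the cosine of the distance to an origin. To keep that term bounded, they moved the origin finitely many times. Albert-Nicl\`os, Cabezas-Rivas and Pan \cite{ACP} then showed that a single origin suffices when the initial hypersurface is horo-convex in the sense of Pan and Scheuer \cite{PS}. They allowed fully nonlinear speeds and obtained exponential convergence. More recently, Luo, Wei and Zhou \cite{LWZ} treated strictly convex hypersurfaces under a different constrained flow, which involves no origin. All three flow arguments start from a pointwise pinching of the principal curvatures, deduce an inradius bound, and then estimate the curvature by the method of Tso \cite{Tso}.

The key idea of this paper is to pinch the curvatures of tangent \emph{balls} instead. These can be compared directly with the preserved quantity, and the intermediate steps disappear.

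Let $n\ge2$, let $\Snp$ be the open hemisphere of the unit sphere centered at a fixed point $\cO$, and let $r$ be the distance from $\cO$. For a closed hypersurface in $\Snp$ with outward unit normal $\nu$, metric $g$, second fundamental form $h$ and principal curvatures $\kappa_1\le\dots\le\kappa_n$, put
\[
z:=\cos r,\qquad u:=\ip{\sin r\,\partial_r}{\nu}.
\]
(The function $z$ is called $\phi'$ in \cite{ACP}.) The hypersurface is \emph{strictly convex} if $\kappa_1>0$, and \emph{strictly horo-convex} if
\begin{equation}\label{horo}
z\,h>(1-u)\,g .
\end{equation}
Since $u\le\sin r<1$, the second property implies the first.

Fix $\ell\in\{0,\dots,n\}$, and let $\sigma_\ell$ be the $\ell$-th elementary symmetric polynomial of the principal curvatures. We study the flow
\begin{equation}\label{flow}
\partial_tx=(\mu(t)z-F)\,\nu,\qquad
\mu(t):=\frac{\int_{M_t}F\sigma_\ell\,dV_t}{\int_{M_t}z\,\sigma_\ell\,dV_t},
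\end{equation}
where $M_t=x(\mathbb S^n,t)$. It preserves the quermassintegral $W_\ell$ of the enclosed domain $\Omega_t$. The conditions on $F=F(\kappa)$ are those of \cite{ACP}.

\begin{assum}\label{ass}
The function $F$ is smooth and symmetric on $\Gamma_+=(0,\infty)^n$, strictly increasing in each variable and homogeneous of degree one, with $F(1,\dots,1)=n$. Both $F$ and $\kappa\mapsto1/F(\kappa_1^{-1},\dots,\kappa_n^{-1})$ are concave.
\end{assum}

Our main result reads as follows.

\begin{thm}\label{main}
Let $n\ge2$ and $\ell\in\{0,\dots,n\}$, and let $F$ satisfy Assumption~\ref{ass}. Let $x_0:\mathbb S^n\to\Snp$ be a smooth embedding with strictly convex image $M_0=\partial\Omega_0$. Then:
\begin{enumerate}
\item[(a)] the flow \eqref{flow} has a unique smooth solution $x:\mathbb S^n\times[0,\infty)\to\Snp$ with $x(\cdot,0)=x_0$, and every $M_t$ is embedded and strictly convex;
\item[(b)] if $M_0$ is strictly horo-convex, then so is $M_t$ for all $t\ge0$;
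\item[(c)] $M_t$ converges exponentially in $C^\infty$ to the geodesic sphere $S_{r_\infty}(\cO)$, where $r_\infty\in(0,\pi/2)$ is the unique radius with $W_\ell(B_{r_\infty}(\cO))=W_\ell(\Omega_0)$.
\end{enumerate}
\end{thm}

For strictly horo-convex $M_0$ this is \cite[Theorem 1.2]{ACP}. To our knowledge, (a) and (c) are new for general strictly convex $M_0$. In particular, the changes of origin in \cite{CS} can be omitted.

We outline the proof. Let $\kl$ and $\ku$ be the curvatures of the smallest enclosing and the largest enclosed ball tangent to $M_t$ at a given point. The main estimate is
\begin{equation}\label{intro-pinch}
\lambda_-(t)F<\kl\le\ku<\lambda_+(t)F,\qquad \lambda_\pm(t)=\tfrac1n+O(e^{-\delta t}).
\end{equation}
Since $W_\ell$ is preserved and is monotone under inclusion, we also have $\kl\le\cot r_\infty\le\ku$. Hence $\kappa_i=\cot r_\infty+O(e^{-\delta t})$ everywhere. Two integrations by parts then bound $\mu$, and one differential inequality for $\max r$ gives both the center of the limit and the rate.

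This replaces several steps of \cite{ACP}: the algebraic pinching theorem from \cite{An07}, the comparison of inner and outer radii, the isoperimetric and Gauss--Bonnet estimates, the barrier and Tso arguments, the quantitative rigidity of almost umbilical hypersurfaces, and the analysis of subsequential limits. No lemma of \cite{ACP} or \cite{CS} is used. We quote only standard facts about convex hypersurfaces, symmetric functions and quermassintegrals, together with classical existence and regularity theory.

The method behind \eqref{intro-pinch} is Andrews' two-point maximum principle \cite{An12}. For flows without forcing, it was extended to nonlinear speeds by Andrews, Langford and McCoy \cite{ALM}, to the sphere, with exponential improvement, by Andrews, Han, Li and Wei \cite{AHLW}, and to inverse concave speeds by Andrews and Langford \cite{AL}. The last paper is the closest to ours in technique. It is also observed in \cite{An12,AL} that two-sided ball estimates shorten the convergence proofs for contracting flows.

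What we add is that the forcing in \eqref{flow} is compatible with this method, whatever the size of $\mu>0$, and that the constraint turns the result into the asymptotics of the curvature. There is a geometric reason for the compatibility. The vector $z\nu$ is the unit normal for the hyperbolic metric obtained by dividing the round metric of $\Snp$ by $z^2$. So the forcing alone produces parallel hypersurfaces of hyperbolic space, and it carries tangent spheres to tangent spheres.

The paper is organized as follows. Section~\ref{s:prelim} fixes notation, and Section~\ref{s:evol} derives the evolution equations. Section~\ref{s:pinch} proves part (b) and the estimate \eqref{intro-pinch}. Section~\ref{s:cons} deduces the bounds for the curvature and for $\mu$, and Section~\ref{s:conv} proves parts (a) and (c).

\section{Notation, conventions and preliminary results}\label{s:prelim}

\subsection{Geometric conventions}
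We view $\mathbb S^{n+1}$ as the unit sphere of $\mathbb R^{n+2}$, so that $z=\ip x\cO$ and $u=-\ip\nu\cO$. We write $A=(h_i^j)$ for the Weingarten operator and $H$ for its trace. The Gauss--Weingarten equations are
\begin{equation}\label{GW}
\nabla_i\nabla_jx=-h_{ij}\nu-g_{ij}x,\qquad\nabla_i\nu=h_i^j\nabla_jx .
\end{equation}
Together with the decomposition $\cO=\nabla z+zx-u\nu$, they give
\begin{equation}\label{zu}
z^2+u^2+|\nabla z|^2=1,\qquad\nabla u=-A\nabla z,\qquad\nabla^2z=uh-zg .
\end{equation}

An immersion $x:\mathbb S^n\to\Snp$ is \emph{admissible} if $A>0$. By Hadamard's theorem, applied after central projection, its image $M$ is then embedded and bounds a convex body $\Omega$. Moreover,
\begin{equation}\label{convex}
\ip{x(q)}{\nu(p)}<0\qquad\text{for }q\ne p .
\end{equation}

\subsection{Curvature functions}
We regard $F$ also as a smooth function of positive definite symmetric matrices. Both concavity conditions carry over to this setting; see \cite{An07} and \cite[Section 2.1]{Ge}. At $A=\operatorname{diag}(\kappa_i)$ we write $\dot F^i=\partial F/\partial\kappa_i>0$ and $\dot F[Y]=\sum_i\dot F^iY_{ii}$. Homogeneity and monotonicity give
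\[
\dot F[A]=F,\qquad n\kappa_1\le F\le n\kappa_n .
\]
The function $F$ is concave. The function $Y\mapsto F(Y^{-1})$ is convex, being the reciprocal of a positive concave function. Comparing them with their tangent planes at $A$ and $A^{-1}$ respectively, we get
\begin{equation}\label{tangent}
2F(A)-\dot F[AB^{-1}A]\le F(B)\le\dot F[B]\qquad\text{for all }B>0 .
\end{equation}
For symmetric $S$, put $B=A+sS$ in the first inequality. The terms of order $s^2$ yield
\begin{equation}\label{invconc}
\ddot F[S,S]+2\sum_{k,l}\frac{\dot F^k}{\kappa_l}S_{kl}^2\ge0 .
\end{equation}
We also need the standard formula \cite[Theorem 5.1]{An07}
\begin{equation}\label{spectral}
\ddot F[S,S]=\sum_{k,l}\frac{\partial^2F}{\partial\kappa_k\partial\kappa_l}S_{kk}S_{ll}+2\sum_{k<l}\frac{\dot F^l-\dot F^k}{\kappa_l-\kappa_k}S_{kl}^2,
\end{equation}
in which the quotient is read as a limit when $\kappa_k=\kappa_l$.

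\subsection{Spherical quermassintegrals}
We use the following properties of $W_\ell$ on convex bodies; see \cite{So}. It is invariant under isometries and monotone under inclusion. Under a normal variation with speed $f$, its derivative is a fixed positive multiple of $\int_Mf\sigma_\ell\,dV$.

Consequently \eqref{flow} preserves $W_\ell$, and $\rho\mapsto W_\ell(B_\rho)$ is continuous and strictly increasing on $(0,\pi/2)$. The body $\Omega_0$ contains a ball and lies in a ball of radius less than $\pi/2$. Hence the radius $r_\infty$ of Theorem~\ref{main} exists and is unique.

\subsection{Ball curvatures}
For an admissible hypersurface and $q\ne p$, define as in \cite{AHLW}
\[
k(p,q):=\frac{-\ip{x(q)}{\nu(p)}}{1-\ip{x(q)}{x(p)}},\qquad
\kl(p):=\inf_{q\ne p}k(p,q),\qquad\ku(p):=\sup_{q\ne p}k(p,q).
\]
By Taylor's formula, $k(p,\exp_p(sv))\to h(v,v)$ as $s\to0$, uniformly for unit vectors $v$. Thus $k$ extends continuously to the compact space obtained by replacing the diagonal with the unit tangent bundle. It follows that $\kl$ and $\ku$ are continuous, also in $t$ along a smooth family. By \eqref{convex},
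\[
0<\kl\le\kappa_1\le\kappa_n\le\ku<\infty .
\]
If $\kl(p)<\kappa_1(p)$, the infimum is attained at some $q\ne p$. The same holds for the supremum if $\ku(p)>\kappa_n(p)$.

Let $\eta=\cot\rho>0$. The closed ball of radius $\rho$ that is tangent to $M$ at $x(p)$, with outward normal $\nu(p)$, is
\[
\{y\in\mathbb S^{n+1}:\ip y{\eta x(p)-\nu(p)}\ge\eta\}.
\]
If $\eta\le\kl(p)$, this ball contains $M$, and hence its convex hull $\Omega$. If $\eta\ge\ku(p)$, its interior misses $M$ and meets $\Omega$, so the ball lies in $\Omega$. Monotonicity of $W_\ell$ therefore gives
\begin{equation}\label{squeeze}
\kl\le\cot r_\infty\le\ku\quad\text{on }M,\qquad\text{whenever }W_\ell(\Omega)=W_\ell(B_{r_\infty}).
\end{equation}

\subsection{Final conventions and short-time existence}
For admissible initial data, \eqref{flow} is strictly parabolic. The global term is a perturbation of order zero: after integration by parts, its linearization is the integral of the normal displacement against a smooth function. Short-time existence and uniqueness therefore follow from the standard theory \cite{HP}, \cite[Section 2.5]{Ge}.

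From now on, $[0,T)$ is the maximal interval on which the solution is smooth \emph{and admissible}. Thus $z>0$, $\kappa_i>0$ and $\mu>0$ on $[0,T)$ by definition. The positive constants $c,C$, and the constants implicit in $O(\cdot)$, depend only on $n$, $\ell$, $F$ and $M_0$.

\section{Evolution equations}\label{s:evol}

Put
\[
\LF:=\dot F^{ij}\nabla_i\nabla_j,\qquad\cQ:=\sum_i\dot F^i\kappa_i^2,\qquad\cT:=\sum_i\dot F^i .
\]

\begin{lemma}\label{evol}
Along \eqref{flow}, with $x$ and $\nu$ regarded as maps into $\mathbb R^{n+2}$,
\begin{align}
\heat x&=\mu z\,\nu+\cT x,\label{ev-x}\\
\heat\nu&=(\cQ-\mu u)\nu+2Fx-\mu\,\cO,\label{ev-nu}\\
\heat F&=(\cQ+\cT-\mu u)F-\mu z\cQ,\label{ev-F}\\
\heat h_i^j&=\ddot F[\nabla_ih,\nabla^jh]+(\cQ-\cT-\mu u)h_i^j-\mu z(h^2)_i^j+2F\delta_i^j.\label{ev-h}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{GW} and the Codazzi equations,
\[
\LF x=-F\nu-\cT x,\qquad\LF\nu=\nabla F-\cQ\nu-Fx .
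\]
The first identity gives \eqref{ev-x}. For a normal speed $f$ one has
\[
\partial_t\nu=-\nabla f-fx,\qquad\partial_tA=-\nabla^2f-f(A^2+I).
\]
Taking $f=\mu z-F$ and using $\nabla z+zx=\cO+u\nu$, we obtain \eqref{ev-nu}. By \eqref{zu} we also obtain
\[
\partial_tA=\nabla^2F+F(A^2+I)-\mu(uA+zA^2).
\]
Contracting with $\dot F$ gives \eqref{ev-F}. Finally, \eqref{ev-h} follows on inserting Simons' identity
\[
\nabla_i\nabla_jF=\LF h_{ij}+\ddot F[\nabla_ih,\nabla_jh]+(\cQ-\cT)h_{ij}-F(h^2)_{ij}+Fg_{ij}.\qedhere
\]
\end{proof}

All our maximum principle arguments use a single scalar operator, modelled on \eqref{ev-h}. For a smooth function $\eta$ on $\mathbb S^n\times[0,T)$, let
\begin{equation}\label{defN}
\cN[\eta]:=\heat\eta-(\cQ-\cT-\mu u)\eta+\mu z\eta^2-2F .
\end{equation}

\section{Preservation of horo-convexity and pinching of the ball curvatures}\label{s:pinch}

We say that a smooth function $\eta>0$ \emph{touches} a function $\psi$ \emph{from below} at $(p,t_0)$, where $t_0>0$, if $\eta\le\psi$ on $\mathbb S^n\times[0,t_0]$ with equality at $(p,t_0)$. Touching from above is defined in the same way. We always compute in a principal orthonormal frame $e_1,\dots,e_n$ at the contact point.

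\subsection{Contact with the principal curvatures}
The first lemma is a form of the tensor maximum principle of \cite[Theorem 3.2]{An07}, and corresponds to the boundary case in \cite{AL}.

\begin{lemma}\label{local}
\begin{enumerate}
\item[(a)] If $\eta$ touches $\kappa_n$ from above, then $\cN[\eta]\le0$ at the contact point.
\item[(b)] If $\eta$ touches $\kappa_1$ from below, then $\nabla_1h_{11}=\nabla_1\eta$ at the contact point. If this number vanishes, then $\cN[\eta]\ge0$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=A-\eta I$. If $\kappa_i=\eta$ at the point, then \eqref{ev-h} gives
\begin{equation}\label{Pii}
\big(\heat P\big)_{ii}=\ddot F[\nabla_ih,\nabla_ih]-\cN[\eta].
\end{equation}
In case (a) we have $P\le0$ and $Pe_n=0$. So the left side is nonnegative for $i=n$, and the claim follows from concavity.

In case (b) we have $P\ge0$ and $Pe_1=0$. Given a matrix $\Gamma$, extend $e_1$ to a time-independent vector field $V$ with $\nabla_kV=-\sum_l\Gamma_{kl}e_l$ at $p$. The function $g(PV,V)\ge0$ vanishes at $(p,t_0)$. Hence, at that point, $(\partial_tP)_{11}\le0$ and $\nabla P_{11}=0$, which is the first assertion.

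Put $S=\nabla_1h$. By the Codazzi equations, $\nabla_kP_{1l}=S_{kl}$ for $l>1$. The second derivative test therefore gives, for each $k$,
\[
\nabla_k\nabla_kP_{11}-4\sum_{l>1}\Gamma_{kl}S_{kl}+2\sum_{l>1}(\kappa_l-\kappa_1)\Gamma_{kl}^2\ge0 .
\]
Let $m$ be the multiplicity of $\kappa_1$. Since $\Gamma$ is arbitrary, $S_{kl}=0$ for all $k$ and $1<l\le m$. Choosing $\Gamma_{kl}=S_{kl}/(\kappa_l-\kappa_1)$ for $l>m$ and using \eqref{Pii}, we find
\[
\cN[\eta]\ge\ddot F[S,S]+2\sum_k\sum_{l>m}\frac{\dot F^kS_{kl}^2}{\kappa_l-\kappa_1}.
\]
Suppose now that $S_{11}=0$. Then $S$ consists only of the block $\widehat S=(S_{kl})_{k,l>m}$, which we extend by zero, and the entries $S_{1l}=S_{l1}$ with $l>m$. By \eqref{spectral}, the right side equals
\[
\ddot F[\widehat S,\widehat S]+2\sum_{k,l>m}\frac{\dot F^kS_{kl}^2}{\kappa_l-\kappa_1}+2\sum_{l>m}\frac{\dot F^lS_{1l}^2}{\kappa_l-\kappa_1}.
\]
This is nonnegative by \eqref{invconc}, because $0<\kappa_l-\kappa_1<\kappa_l$.
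\end{proof}

\subsection{Preservation of horo-convexity}
The next proof is a scalar version of the computation in \cite[Section 4]{ACP}. The result is not needed in the rest of the paper.

\begin{prop}\label{horo-pres}
If $M_0$ is strictly horo-convex, then so is $M_t$ for all $t\in[0,T)$.
\end{prop}

\begin{proof}
Otherwise $\eta:=(1-u)/z>0$ touches $\kappa_1$ from below at some point. By \eqref{zu},
\[
z\nabla_i\eta=(\kappa_i-\eta)\nabla_iz .
\]
So $\nabla_1\eta=0$ at the contact point, and $\cN[\eta]\ge0$ by Lemma~\ref{local}(b).

On the other hand, pairing \eqref{ev-x} and \eqref{ev-nu} with $\cO$ gives
\[
\heat z=(\cT-\mu u)z,\qquad\heat u=(\cQ-\mu u)u-2Fz+\mu .
\]
Apply $\partial_t-\LF$ to $z\eta=1-u$ and substitute in \eqref{defN}. The terms containing $\cT$ and $Fz$ cancel, and the coefficient of $\mu$ is $(u+z\eta)^2-1=0$. What remains is
\[
z\,\cN[\eta]=-\cQ+\frac2z\sum_i\dot F^i(\kappa_i-\eta)(\nabla_iz)^2 .
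\]
At the contact point $\kappa_i\ge\eta$, and $(\nabla_iz)^2\le1-u^2\le2(1-u)=2z\eta$. Thus
\[
z\,\cN[\eta]\le-\sum_i\dot F^i(\kappa_i-2\eta)^2\le-\dot F^1\eta^2<0,
\]
a contradiction.
\end{proof}

\subsection{Contact with the ball curvatures}
For $\mu=0$ the following lemma is due to \cite{ALM,AHLW,AL}. We follow their strategy and give the whole computation.

\begin{lemma}\label{twopoint}
\begin{enumerate}
\item[(a)] If $\eta$ touches $\ku$ from above, then $\cN[\eta]\le0$ at the contact point.
\item[(b)] If $\eta$ touches $\kl$ from below, then $\cN[\eta]\ge0$ at the contact point.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on $\mathbb S^n\times\mathbb S^n\times[0,t_0]$. All geometric quantities, and $\eta$, are evaluated at the first point, except for the position $y$ and the normal $\tilde\nu$ of the second point. Set
\[
X:=\eta x-\nu,\qquad D:=1-\ip xy=\tfrac12|x-y|^2,\qquad Z:=\ip yX-\eta .
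\]
Off the diagonal, $Z=D(k-\eta)$. So $Z\le0$ in case (a), and $Z\ge0$ in case (b). Let $(p,t_0)$ be the contact point.

\smallskip
\emph{Step 1: contact on the diagonal.} If $\eta=\kappa_n$ at $(p,t_0)$ in case (a), then Lemma~\ref{local}(a) applies. Suppose that $\eta=\kappa_1$ at $(p,t_0)$ in case (b). Let $\gamma$ be the geodesic of $M_{t_0}$ with $\gamma(0)=p$ and $\gamma'(0)=e_1$, and let $\zeta(s)=Z(p,\gamma(s),t_0)\ge0$. By \eqref{GW},
\[
\zeta(0)=\zeta'(0)=0,\qquad\zeta''(0)=\kappa_1-\eta=0,\qquad\zeta'''(0)=\nabla_1h_{11}.
\]
Hence $\nabla_1h_{11}=0$, and Lemma~\ref{local}(b) applies. (This third-order argument is due to Brendle \cite{Br}.)

In the remaining cases, $Z(p,q,t_0)=0$ for some $q\ne p$. We compute at this point, where $D>0$ and $\ip y\nu=-\eta D$.

\smallskip
\emph{Step 2: spatial derivatives.} Since the derivatives of $Z$ in the second point vanish, $X$ is orthogonal to the tangent space at $q$. Also $\ip Xy=\eta$ and $|X|^2=1+\eta^2$, so $X=\eta y\pm\tilde\nu$. Pairing with $x$ gives $\pm\ip x{\tilde\nu}=\eta D>0$, and \eqref{convex} selects the sign:
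\[
X=\eta y-\tilde\nu .
\]
The reflection of $\mathbb R^{n+2}$ in $(x-y)^\perp$ exchanges $x$ and $y$ and fixes $X$. It therefore maps $\nu$ to $\tilde\nu$, and maps the frame $e_j$ to an orthonormal frame at $q$, namely
\[
\tilde e_j=e_j+D^{-1}y_j(x-y),\qquad y_j:=\ip y{e_j}.
\]
Let $B>0$ be the matrix of the second fundamental form at $q$ in this frame. Write $\tilde\nabla$ for derivatives in the second point.

We have $\nabla_iX=(\nabla_i\eta)x+(\eta-\kappa_i)e_i$, so the condition $\nabla_iZ=0$ reads
\begin{equation}\label{first}
D\,\nabla_i\eta=(\eta-\kappa_i)y_i .
\end{equation}
Using \eqref{first} in the first line and \eqref{GW} in the second, we get
\begin{equation}\label{second}
\begin{aligned}
\tilde\nabla_j\nabla_iZ&=y_j\nabla_i\eta+(\eta-\kappa_i)\big(\delta_{ij}-D^{-1}y_iy_j\big)=(\eta-\kappa_i)\delta_{ij},\\
\tilde\nabla_i\tilde\nabla_jZ&=\ip{-B_{ij}\tilde\nu-\delta_{ij}y}{X}=B_{ij}-\eta\delta_{ij}.
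\end{aligned}
\end{equation}

\smallskip
\emph{Step 3: evolution.} Let $\LF$ act on the first point only. By \eqref{flow}, \eqref{ev-x} and \eqref{ev-nu},
\begin{align*}
\ip{\partial_ty}X&=F(B)-\mu\ip y\cO,\\
\heat X&=\big(\heat\eta+\eta\cT-2F\big)x+(\mu z\eta-\cQ+\mu u)\nu\\
&\qquad-2\sum_i\dot F^i(\nabla_i\eta)e_i+\mu\,\cO .
\end{align*}
Pair the second equation with $y$ and add the first. The two terms $\mu\ip y\cO$ cancel; this is where the form of the forcing matters. Using $\ip yx=1-D$, $\ip y\nu=-\eta D$ and \eqref{first}, we obtain
\[
\heat Z=-D\,\cN[\eta]+\frac2D\sum_i\dot F^i(\kappa_i-\eta)y_i^2+F(B)-2F(A)+\eta\cT .
\]
For an $n\times n$ matrix $\Lambda$, let
\[
\mathcal LZ:=\sum_i\dot F^i\operatorname{Hess}Z(v_i,v_i),\qquad v_i:=\Big(e_i,\sum_j\Lambda_{ij}\tilde e_j\Big).
\]
By \eqref{second},
\[
\mathcal LZ=\LF Z+\dot F\big[2\Lambda(\eta I-A)+\Lambda(B-\eta I)\Lambda^\top\big].
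\]
Hence
\begin{equation}\label{master}
(\partial_t-\mathcal L)Z=-D\,\cN[\eta]+\frac2D\sum_i\dot F^i(\kappa_i-\eta)y_i^2+E,
\end{equation}
where
\[
E:=F(B)-2F(A)+\dot F\big[2\Lambda A-\Lambda B\Lambda^\top\big]+\eta\,\dot F\big[(I-\Lambda)(I-\Lambda)^\top\big].
\]

\smallskip
\emph{Step 4: signs.} In case (a), the left side of \eqref{master} is nonnegative, and $\kappa_i\le\eta$. The choice $\Lambda=I$ gives $E=F(B)-\dot F[B]\le0$ by \eqref{tangent}. Hence $\cN[\eta]\le0$.

In case (b), the left side of \eqref{master} is nonpositive, and $\kappa_i\ge\eta>0$. The choice $\Lambda=AB^{-1}$ gives
\[
E\ge F(B)-2F(A)+\dot F[AB^{-1}A]\ge0,
\]
again by \eqref{tangent}. Hence $\cN[\eta]\ge0$.
\end{proof}

\subsection{Pinching of the ball curvatures}
Choose $b_-\in(0,1/n)$ and $b_+>0$ such that
\[
\big(\tfrac1n-b_-\big)F<\kl\le\ku<\big(\tfrac1n+b_+\big)F\qquad\text{on }M_0,
\]
and put $C_0:=(\frac1n+b_+)/(\frac1n-b_-)$. Let $\delta$ be the minimum of all the $\dot F^i$ on the cone
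\[
\{\kappa\in\Gamma_+:\max_i\kappa_i\le C_0\min_i\kappa_i\}.
\]
The $\dot F^i$ are positive, homogeneous of degree zero, and equal to $1$ at $(1,\dots,1)$. So $0<\delta\le1$.

\begin{prop}\label{pinch}
Let $\lambda_\pm(t):=\frac1n\pm b_\pm e^{-\delta t}$. Then
\[
\lambda_-F<\kl\le\ku<\lambda_+F\qquad\text{on }\mathbb S^n\times[0,T).
\]
\end{prop}

\begin{proof}
For $\eta=\lambda(t)F$, equations \eqref{ev-F} and \eqref{defN} give
\begin{equation}\label{NlF}
\begin{aligned}
\cN[\eta]&=\lambda'F-2(F-\eta\cT)-\lambda\mu z(\cQ-\eta F)\\
&=\lambda'F-\sum_i\dot F^i\,(2+\lambda\mu z\kappa_i)(\kappa_i-\eta).
\end{aligned}
\end{equation}
Suppose that the assertion fails for the first time at $t_0>0$. The weak inequalities still hold at that time. So $\kappa_n\le C_0\kappa_1$, and hence $\dot F^i\ge\delta$.

Suppose that $\eta=\lambda_-F$ touches $\kl$. Then all $\kappa_i\ge\eta$. Since $\mu z>0$ and $\kappa_n\ge F/n$, \eqref{NlF} yields
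\[
\cN[\eta]\le\lambda_-'F-2\delta(\kappa_n-\eta)\le-\delta b_-e^{-\delta t_0}F<0 .
\]
Suppose instead that $\eta=\lambda_+F$ touches $\ku$. Then all $\kappa_i\le\eta$, and $\kappa_1\le F/n$ yields
\[
\cN[\eta]\ge\lambda_+'F+2\delta(\eta-\kappa_1)\ge\delta b_+e^{-\delta t_0}F>0 .
\]
Both conclusions contradict Lemma~\ref{twopoint}.
\end{proof}

\section{Geometric consequences of the pinching}\label{s:cons}

\subsection{Curvature estimates}
The constraint now determines the size of the curvature.

\begin{cor}\label{curv}
On $\mathbb S^n\times[0,T)$,
\[
\frac{\lambda_-}{\lambda_+}\cot r_\infty\le\kl\le\kappa_i\le\ku\le\frac{\lambda_+}{\lambda_-}\cot r_\infty .
\]
In particular $\kl$, $\kappa_i$ and $\ku$ lie in a fixed compact subinterval of $(0,\infty)$, and each equals $\cot r_\infty+O(e^{-\delta t})$.
\end{cor}

\begin{proof}
Proposition~\ref{pinch} gives $\ku\le(\lambda_+/\lambda_-)\kl$. Combine this with \eqref{squeeze}.
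\end{proof}

\subsection{Bounds for the global term and the position}
Let $r_{\max}(t):=\max_{M_t}r$. The convex ball $\overline B_{r_{\max}}(\cO)$ contains $\Omega_t$. Hence $r_{\max}\ge r_\infty$, and $\nu=\partial_r$ at any point where the maximum is attained. The function $r_{\max}$ is locally Lipschitz, and for almost every $t$,
\begin{equation}\label{rmax}
r_{\max}'=\mu\cos r_{\max}-F,
\end{equation}
with $F$ evaluated at such a point.

\begin{lemma}\label{mu}
On $[0,T)$ we have $\mu\le C$ and $z\ge c$.
\end{lemma}

\begin{proof}
By \eqref{zu}, $\Delta z=Hu-nz$ and $\nabla u=-A\nabla z$. We integrate by parts over $M_t$, using $0<z\le1$, $|u|\le1$ and Corollary~\ref{curv}:
\begin{align*}
\int|\nabla z|^2&=\int z(nz-Hu)\le C\int z,\\
c\int u^2\le\int Hu^2&=\int u(\Delta z+nz)=\int\big(h(\nabla z,\nabla z)+nuz\big)\le C\int z .
\end{align*}
Therefore
\[
|M_t|=\int\big(z^2+u^2+|\nabla z|^2\big)\le C\int z .
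\]
Since $F$ and $\sigma_\ell$ are bounded above and below by positive constants, $\mu\le C$.

Now \eqref{rmax} gives $r_{\max}'\le C\cos r_{\max}-c$. The right side is negative when $r_{\max}$ is close to $\pi/2$, so $r_{\max}$ stays away from $\pi/2$.
\end{proof}

\section{Long-time existence and exponential convergence}\label{s:conv}

\subsection{Long-time existence}
The remaining regularity argument is standard. We arrange it as in \cite{CSi}, so that only a bound on $\mu$ is needed at the start.

\begin{prop}\label{long}
We have $T=\infty$, and $|\nabla^mA|\le C_m$ on $\mathbb S^n\times[0,\infty)$ for every $m\ge0$.
\end{prop}

\begin{proof}
Fix $t_0\in[0,T)$. By the bound on $\ku$, the body $\Omega_{t_0}$ contains a ball $B_{2\rho_0}(\cO')$ with $\rho_0$ independent of $t_0$. The speed is bounded, so $B_{\rho_0}(\cO')\subset\Omega_t$ for $|t-t_0|\le\tau$, with $\tau>0$ independent of $t_0$.

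For these times, convexity gives $-\ip{\cO'}\nu\ge\sin\rho_0$. Thus $M_t$ is the radial graph about $\cO'$ of a function $\varrho(\theta,t)\in[\rho_0,\pi-\rho_0]$ with bounded gradient. By Corollary~\ref{curv}, its Hessian is bounded too. It solves
\begin{equation}\label{graph}
\partial_t\varrho=\sqrt{1+|D\varrho|^2/\sin^2\varrho}\;\big(\mu(t)z-F(A)\big).
\end{equation}
Here $z$ is a smooth function of $(\theta,\varrho)$. The operator $A$ is affine in $D^2\varrho$, with coefficients that are smooth in $(\theta,\varrho,D\varrho)$. The following estimates are interior in time and uniform in $t_0$.

In these coordinates, \eqref{ev-F} is a linear uniformly parabolic equation for the function $F$, with bounded coefficients and bounded right side. By the Krylov--Safonov estimate \cite[Chapter VII]{Li}, $F$ is uniformly H\"older continuous.

At each fixed time, $\varrho$ therefore solves an elliptic equation $F(A)=\psi$ with $\psi$ bounded in $C^\alpha$. The operator may be taken concave and uniformly elliptic on all symmetric matrices. Indeed, by \eqref{tangent} we can replace $F$ by the minimum of its tangent planes over the compact set of matrices allowed by Corollary~\ref{curv}. The Evans--Krylov and Caffarelli estimates \cite[Theorems 6.6 and 8.1]{CC} then bound $\varrho(\cdot,t)$ in $C^{2,\alpha}$, after decreasing $\alpha$ if necessary.

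Since $\partial_t\varrho$ is bounded, interpolation shows that $D\varrho$ and $D^2\varrho$ are H\"older continuous in time. Hence so is $\mu$. Schauder estimates \cite[Chapter IV]{Li}, applied to the spatial derivatives of \eqref{graph}, now bound all spatial derivatives of $\varrho$. This bounds $\nabla^mA$ away from $t=0$, and near $t=0$ the solution is smooth.

If $T<\infty$, these bounds imply that $x(\cdot,t)$ converges smoothly as $t\nearrow T$. The limit is admissible by Corollary~\ref{curv} and Lemma~\ref{mu}. Short-time existence then extends the solution past $T$, a contradiction.
\end{proof}

\subsection{Convergence to the centered sphere}
As in \cite[Section 7]{CS} and \cite[Section 7]{ACP}, we follow the point farthest from $\cO$. Here the asymptotics of the curvature are already known, so \eqref{rmax} yields the rate at once.

\begin{thm}\label{conv}
For large $t$, the hypersurface $M_t$ is a radial graph $r=r_\infty+f(\theta,t)$ about $\cO$, and
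\[
\|f(\cdot,t)\|_{C^m(\mathbb S^n)}\le C_me^{-\delta t/2}\qquad\text{for every }m\ge0 .
\]
\end{thm}

\begin{proof}
Write $R=r_\infty$, $\varepsilon=e^{-\delta t}$ and $s(t)=r_{\max}(t)-R\in[0,\pi/2-R)$. Let $\bar z$ and $\bar u$ be the mean values of $z$ and $u$ over $M_t$. By Corollary~\ref{curv} and the bound on $\mu$,
\begin{equation}\label{asym}
A=\cot R\,I+O(\varepsilon),\qquad F=n\cot R+O(\varepsilon),\qquad\mu\bar z=n\cot R+O(\varepsilon).
\end{equation}

To compute $\bar z$, consider $w:=z\cos R+u\sin R$. By \eqref{zu} and \eqref{asym},
\[
\nabla w=(\cos R\,I-\sin R\,A)\nabla z=O(\varepsilon).
\]
The sectional curvatures of $M_t$ are at least one, so its intrinsic diameter is at most $\pi$. At a point farthest from $\cO$ we have $u=\sin r_{\max}$, and so $w=\cos s$. Hence $w=\cos s+O(\varepsilon)$ on all of $M_t$.

Integrating $\Delta z=Hu-nz$ gives $\bar u=\bar z\tan R+O(\varepsilon)$. So the mean value of $w$ is $\bar z/\cos R+O(\varepsilon)$, and
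\[
\bar z=\cos R\cos s+O(\varepsilon).
\]
Since $\cos s\ge\sin R>0$, \eqref{asym} now gives $\mu=n/(\sin R\cos s)+O(\varepsilon)$. Substituting in \eqref{rmax}, we obtain for almost every $t$
\[
s'=\frac{n\cos(R+s)}{\sin R\cos s}-n\cot R+O(\varepsilon)=-n\tan s+O(\varepsilon)\le-ns+Ce^{-\delta t}.
\]
As $\delta\le1<n$, it follows that $s\le C\varepsilon$.

Thus $\Omega_t\subset\overline B_{R+C\varepsilon}(\cO)$. By the estimate for $\ku$ in Corollary~\ref{curv}, $\Omega_t$ also contains a ball of radius $R-C\varepsilon$ for large $t$. The center of that ball must lie within $2C\varepsilon$ of $\cO$, so $B_{R-3C\varepsilon}(\cO)\subset\Omega_t$.

For large $t$, the convex hypersurface $M_t$ is therefore a radial graph about $\cO$ with $\|f\|_{C^0}\le C\varepsilon$. The proof of Proposition~\ref{long}, with $\cO'=\cO$, bounds $f$ in every $C^m$ uniformly in time. By interpolation,
\[
\|f\|_{C^m}\le C_m\|f\|_{C^0}^{1/2}\|f\|_{C^{2m}}^{1/2}\le C_me^{-\delta t/2}.\qedhere
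\]
\end{proof}

Part (a) of Theorem~\ref{main} follows from Proposition~\ref{long} and short-time uniqueness. Part (b) is Proposition~\ref{horo-pres}, and part (c) is Theorem~\ref{conv}.

\end{document}
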